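# A Uniform Tits Alternative for Acylindrical Actions in Higher Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balasubramanya and Fernós proved that a group with a non-elliptic acylindrical action on a product of $D$ hyperbolic spaces either contains a nonabelian free group or is virtually $\mathbb Z^k$ with $1\le k\le D$. We prove a uniform version of this theorem, assuming acylindricity at a single scale only. The free group is generated by words of bounded length in any generating set that does not almost fix a point, and it embeds quasi-isometrically in a factor. For factor-preserving actions without lineal factors, we determine the optimal bound up to an absolute constant. It is independent of $D$ and logarithmic in the size of coarse stabilizers. Consequently, a uniform Tits Alternative holds for the finitely generated subgroups of any group acting geometrically on such a product, and of any colorable hierarchically hyperbolic group.

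## Table of Notation

| Symbol | Meaning |
|---|---|
| $X$, $X_i$ | geodesic $\delta$-hyperbolic spaces, $\delta>0$ |
| $\mathbb X=\prod_{i=1}^D X_i$ | their product, with the $\ell^\infty$ metric |
| $\operatorname{Aut}\mathbb X$ | products of isometries, together with permutations of isometric factors |
| $S$, $T$ | finite symmetric subsets of a group, containing $1$ |
| $L(S)$ | the displacement $\inf_x\max_{s\in S}d(x,sx)$ |
| $\tau$, $\tau_i$ | stable translation length on $X$, $X_i$ |
| $\operatorname{Set}_r A$ | the elements moving each point of $A$ by at most $r$ |
| $\lVert\cdot\rVert$, $\log$ | supremum norm, logarithm to base $2$ |

## 1. Introduction

A Tits Alternative is *uniform* if the free subgroup it provides is generated by words whose length is bounded independently of the generating set. Such a statement implies uniform exponential growth and uniform non-amenability. Uniform alternatives are known for linear groups [BG], hyperbolic groups [K] and mapping class groups [M]. For acylindrical actions on one hyperbolic space, Fujiwara [F] produces a short free basis from a short loxodromic element. Explicit bounds for trees appear in [CS].

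In higher rank, Balasubramanya and Fernós [BaF] proved that a group with a non-elliptic acylindrical action on $\mathbb X$ contains a nonabelian free group or is virtually $\mathbb Z^k$, $1\le k\le D$. Cui and Wan [CW] obtained an amenable-or-free alternative for proper actions on products of proper cocompact hyperbolic spaces. Neither result controls word length.

The closest quantitative result is due to Wan and Yang [WY]. For proper actions on $\mathbb X$ that are cobounded or have a shadowing property, they find short free *semigroups*. They deduce locally uniform exponential growth for Burger–Mozes–Wise groups and for colorable hierarchically hyperbolic groups (HHGs). Short free *subgroups* were found by Abbott, Ng and Spriano [ANS] in virtually torsion-free HHGs under additional hypotheses, and by Zalloum [Z] in virtually compact special groups.

Passing from semigroups to subgroups cannot be done one factor at a time. The factors of an acylindrical action need not be acylindrical, and Breuillard and Fujiwara showed that there is no uniform Tits Alternative for general actions on a tree [BrF, Proposition 12.2]. We therefore treat all factors together. We show that a word-metric ball containing no short free basis acts on a large flat box in $\mathbb X$ by affine isometries, up to an error that is an absolute multiple of $\delta$. Acylindricity bounds the number of elements that resemble a given affine map, and the theorems follow by counting.

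## 2. Main Theorems

Throughout, $\epsilon=K\delta$, where $K$ is an absolute constant fixed at the end of Section 4. We do not assume that the factors are proper, complete or separable.

**Definition 2.1.** Let $\Gamma\to\operatorname{Aut}\mathbb X$ be an action, $R\ge0$, and $N\ge1$ an integer.

- The action is *$(R,N)$-acylindrical* if $|\operatorname{Set}_\epsilon\{x,y\}|\le N$ whenever $d(x,y)\ge R$.
- For such an action, $S\subset\Gamma$ is *admissible* if $L(S)\ge\epsilon$ or $R=0$. We put $\rho=R/L(S)$, with $\rho=0$ if $R=0$.
- A *Schottky pair* is a basis of a rank two free subgroup that preserves some factor $X_i$ and whose orbit maps to $X_i$ are quasi-isometric embeddings.
- $\operatorname{sch}(S)$ is the least $m$ such that $S^m$ contains a Schottky pair, and $\operatorname{fr}(S)$ is the least $m$ such that $S^m$ contains a basis of a rank two free group. Thus $\operatorname{fr}(S)\le\operatorname{sch}(S)\le\infty$.

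Every acylindrical action is $(R,N)$-acylindrical for some $R$ and $N$. The converse fails, as is shown by $F_\infty\times F_\infty$ acting on a product of Cayley trees with long edges.

**Theorem A (Uniform Tits Alternative).** *Let $\Gamma\to\operatorname{Aut}\mathbb X$ be $(R,N)$-acylindrical.*

1. *If the action is not elliptic, then $\Gamma$ contains a Schottky pair or is virtually $\mathbb Z^k$ with $1\le k\le D$.*
2. *Let $\eta>0$. For every admissible $S\subset\Gamma$, either $\langle S\rangle$ is virtually $\mathbb Z^k$ with $0\le k\le D$, or*
$$\operatorname{sch}(S)\le C(D,\eta)\,(N^\eta+\rho),$$
*where $C(D,\eta)$ depends only on $D$ and $\eta$.*

Part (1) contains the Tits Alternative of [BaF]. Since $\rho\le R/\epsilon$, part (2) gives a bound independent of $S$.

Admissibility cannot be omitted, even for a fixed action with $D=1$. Indeed, Sauer and Schesler [SS] constructed an acylindrically hyperbolic group of non-uniform exponential growth, and $\operatorname{fr}$ is unbounded on its generating sets. Nor can the bound $N$ be replaced by finiteness. If $B$ is an infinite Burnside group, then $B\times\mathbb Z$ acts properly on the product of a combinatorial horoball and a line.

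Call a factor *lineal for $S$* if its stabilizer in $\langle S\rangle$ acts on it lineally. Away from such factors, the bound improves.

**Theorem B (Logarithmic bound).** *There is an absolute constant $C$ with the following property. Let $\Gamma\to\operatorname{Aut}\mathbb X$ be $(R,N)$-acylindrical. Suppose that $S$ has displacement at least $\epsilon$ on the product of the factors that are not lineal for $S$. If $S$ preserves each factor, then*
$$\operatorname{sch}(S)\le C(\log 2N+\rho).$$
*In general, $\operatorname{sch}(S)\le CD(\log 2N+\rho+D^2\log 2D)$.*

For example, if $\langle S\rangle$ has general type factors, the hypothesis is simply $L(S)\ge\epsilon$. The first bound is optimal over the whole range of parameters, and the second must depend on $D$.

**Theorem C (Sharpness).** *There is an absolute constant $c>0$ such that the following hold.*

1. *For all $R\ge0$, $N\ge1$ and $L>\epsilon$, there are a general type $(R,N)$-acylindrical action on a tree and a generating set $S$ with $L(S)=L$ and $\operatorname{fr}(S)\ge c(\log 2N+R/L)$.*
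2. *For every $D\ge5$, there are a $(0,1)$-acylindrical action on a product of $D$ trees and a set $S$ satisfying the displacement hypothesis of Theorem B with $\operatorname{fr}(S)\ge cD$.*

For arbitrary $S$, the only obstacle to a short Schottky pair is the absence of a short non-elliptic element. Let $\nu(S)$ be the least $n$ such that $S^n$ contains an element with unbounded orbits.

**Corollary D.** *For every acylindrical action $\Gamma\to\operatorname{Aut}\mathbb X$ there is an $m$ such that $\nu(S)\le\operatorname{sch}(S)\le m\,\nu(S)$ whenever $\langle S\rangle$ is not virtually abelian.*

The next corollary upgrades the free semigroups of [WY] to free subgroups for cobounded actions and colorable HHGs. It requires no assumption on torsion.

**Corollary E.** *In each of the following cases there is an $m$ such that, for every $S\subset\Gamma$, either $\langle S\rangle$ is virtually abelian or $\operatorname{fr}(S)\le m$.*

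1. *$\Gamma\to\operatorname{Aut}\mathbb X$ is uniformly proper, for instance proper and cobounded.*
2. *$\Gamma$ is a colorable HHG.*
3. *$\Gamma$ acts on a finite product of simplicial trees, preserving the factors and without inversions, and the vertices of the product have stabilizers of order at most $N$.*

*In case (3) one can take $m=C\log 2N$ with $C$ absolute.*

In particular, one absolute constant works for all Burger–Mozes–Wise groups and all their finitely generated subgroups.

We do not settle two quantitative points.

**Question.** Can $N^\eta$ be replaced by $\log 2N$ in Theorem A when only lineal factors carry large displacement? When factors are permuted, is the optimal bound linear in $D$?

**Structure of the paper.** Section 3 collects background. Sections 4 and 5 construct the affine model, first in rank one and then in higher rank. Section 6 proves Theorem C and deduces the corollaries from Theorems A and B. These two theorems are proved in Section 7, which does not use Section 6.

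## 3. Metric Preliminaries

### 3.1. Hyperbolic spaces

As in [BaF], $\delta$-hyperbolicity means that points of $[o,x]$ and $[o,y]$ at the same distance $z\le\langle x,y\rangle_o$ from $o$ are at most $\delta$ apart. This implies
$$\langle x,y\rangle_o\ge\min\{\langle x,w\rangle_o,\langle w,y\rangle_o\}-\delta.\tag{3.1}$$
The next two lemmas are standard.

**Lemma 3.1.** *Let $a,b$ be isometries of $X$ and $o\in X$. Suppose that $\langle go,ho\rangle_o\le\kappa$ and $d(o,go)>2\kappa+2\delta$ for all distinct letters $g,h\in\{a^{\pm1},b^{\pm1}\}$. Then $a,b$ is a Schottky pair.*

*Proof.* Let $p_0=o,p_1,p_2,\dots$ be the images of $o$ under the prefixes of a reduced word. Then $\langle p_{j-1},p_{j+1}\rangle_{p_j}\le\kappa$. If $\langle p_0,p_j\rangle_{p_{j-1}}\le\kappa+\delta$, then
$$\langle p_0,p_{j-1}\rangle_{p_j}=d(p_{j-1},p_j)-\langle p_0,p_j\rangle_{p_{j-1}}>\kappa+\delta,$$
so (3.1) gives $\langle p_0,p_{j+1}\rangle_{p_j}\le\kappa+\delta$. By induction, each letter increases the distance from $p_0$ by at least $\min_g d(o,go)-2\kappa-2\delta>0$. ∎

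**Lemma 3.2.** *Let $c,c':[-A,A]\to X$ be geodesics whose corresponding endpoints are at most $r$ apart. There is $e\in[-r,r]$ such that $d(c'(z),c(z+e))\le2\delta$ for $|z|\le A-2r$.*

*Proof.* Let $c$ run from $x$ to $y$, and $c'$ from $x'$ to $y'$. Put $e=d(x,y')-2A$. Since $\langle x,x'\rangle_{y'}\ge2A-r$, the point $c'(z)$ is within $\delta$ of the point $p\in[x,y']$ with $d(p,y')=A-z$. Now $d(x,p)=A+z+e\le2A-r\le\langle y,y'\rangle_x$, so $p$ is within $\delta$ of $c(z+e)$. ∎

### 3.2. Results from the literature

We use Gromov's classification of actions on $X$ as elliptic, parabolic, lineal, quasiparabolic or of general type. A group fixing a point of $\partial X$ has a homogeneous Busemann quasimorphism $\beta$. It satisfies $|\beta|=\tau$, and it is a homomorphism if the group is amenable. For background, see [BaF, Section 4] and [CCMT, Section 3].

**Theorem 3.3** (Breuillard–Fujiwara [BrF, Theorem 1.4 and Proposition 11.1]).

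1. *There is an absolute constant $K_0\ge1$ such that, for every $T\subset\operatorname{Isom}X$, some $a\in T^2$ satisfies $\tau(a)\ge2(L(T)-K_0\delta)$.*
2. *Suppose that $\tau(a),\tau(b)>10^4\delta$ and that $a,b$ have different fixed sets in $\partial X$. Then, after inverting one or both if necessary, $a$ and $b$ freely generate a free semigroup.*

**Theorem 3.4** (Shalom–Tao [ST]). *For every $p$ there is an $r_0(p)$ such that, in any group, if $|T^r|\le r^p$ for some $r\ge r_0(p)$, then $\langle T\rangle$ is virtually nilpotent.*

## 4. Finite Sets of Isometries in Rank One

The following is a finitary form of the classification of actions. It makes no discreteness assumption, and its error term does not depend on $T$.

**Proposition 4.1.** *There is an absolute integer $n_0\ge2$ with the following property. Suppose that $\langle T\rangle$ acts on $X$ and that $T^{n_0}$ contains no Schottky pair. Then there are $A\in\{0\}\cup[500n_0\delta,\infty)$, a geodesic $c:[-A,A]\to X$, and for each $g\in T$ a sign $s_g$ and a number $e_g$ with $|e_g|\le A/100$, such that*
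$$d\big(gc(z),c(s_gz+e_g)\big)\le n_0\delta\qquad\text{for }|z|\le A/2.$$

*Proof.* We first prove the following, using the rescaling method of Bestvina and Paulin.

**Claim.** There is $n_0\ge2$ such that, if $\ell=L(T)\ge n_0\delta$ and $T^{n_0}$ contains no Schottky pair, then there are $x,y\in X$ with $d(x,y)\ge1000\ell$ for which each $g\in T$ satisfies
$$d(gx,x),\ d(gy,y)\le2\ell\qquad\text{or}\qquad d(gx,y),\ d(gy,x)\le2\ell.\tag{4.1}$$

Suppose that $(X_n,T_n)$ is a counterexample for $n_0=n$, for every $n\ge2$. Rescale so that $L(T_n)=1$. Then $X_n$ is $\frac1n$-hyperbolic. Choose $o_n$ moved at most $1+\frac1n$ by $T_n$. The ultralimit $(Y,o)$ of $(X_n,o_n)$ along a nonprincipal ultrafilter $\omega$ is a complete real tree.

The group $G$ generated by $\mathcal T=\prod_nT_n$ acts on $Y$, and elements of $\mathcal T$ move $o$ by at most $1$. Since $L(T_n)=1$, every point of $Y$ is moved at least $1$ by some element of $\mathcal T$. So $G$ has no fixed point, and is therefore not elliptic.

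Suppose that $G$ is of general type, and take loxodromics $a=(a_n)$ and $b=(b_n)$ with four distinct endpoints. As $j\to\infty$, the four points $a^{\pm j}o,b^{\pm j}o$ go to infinity while their mutual Gromov products at $o$ stay bounded. Thus, for some $j$ and $\kappa$, these products are less than $\kappa$ and the distances from $o$ exceed $2\kappa+2$. The same inequalities hold in $X_n$ for $\omega$-almost every $n$, so $a_n^j,b_n^j$ is a Schottky pair by Lemma 3.1. Its $T_n$-length is bounded independently of $n$, a contradiction.

Hence $G$ fixes an end or preserves a line.

- If $G$ fixes an end $\xi$, take $x,y\in[o,\xi)$ at distance $1002$. The distance between corresponding points of asymptotic rays is non-increasing, so each $g\in\mathcal T$ moves $x$ and $y$ by at most $1$.
- If $G$ preserves a line, parametrize it with the projection of $o$ at $0$. Each $g\in\mathcal T$ acts on it by $z\mapsto\pm z+e$ with $|e|\le1$. Take $x=-501$ and $y=501$.

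In both cases, every $g\in\mathcal T$ satisfies (4.1) with $1$ in place of $2\ell$. Write $x=(x_n)$ and $y=(y_n)$. For $\omega$-almost every $n$ we have $d(x_n,y_n)\ge1000$, so some $g_n\in T_n$ violates (4.1). The element $(g_n)\in\mathcal T$ gives a contradiction, and the claim follows.

Now suppose $\ell\ge n_0\delta$, and let $c:[-A,A]\to X$ parametrize $[x,y]$, so that $A\ge500\ell$. Apply Lemma 3.2 with $r=2\ell$ to $c'(z)=gc(z)$ or $c'(z)=gc(-z)$, according to which alternative of (4.1) holds. This gives the conclusion.

If $\ell<n_0\delta$, take $A=0$ and let $c(0)$ be a point moved at most $n_0\delta$ by $T$. ∎

We always choose $s_g=+1$ and $e_g=0$ when $A=0$ or $g=1$. From now on,
$$\theta=n_0\delta,\qquad K=42n_0+2K_0+10^5,\qquad \epsilon=K\delta.$$

## 5. An Affine Model in Higher Rank

**Local notation.** Let $H=\langle S\rangle$ act on $\mathbb X$. Each $g\in H$ permutes the indices and induces isometries $X_j\to X_{g(j)}$. Let $q\le D$ be the largest size of an orbit of indices, and let $H_i$ be the stabilizer of the index $i$.

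Choose a base index $i$ in each orbit. For each $j$ in that orbit choose $u_j\in S^{q-1}$ with $u_j(i)=j$, taking $u_i=1$. Put $T_i(m)=H_i\cap S^{m+2q-2}$. Then
$$g_{(j)}:=u_{g(j)}^{-1}\,g\,u_j\in T_i(m)\qquad\text{for all }g\in S^m.\tag{5.1}$$
By Schreier's lemma, $T_i(1)\subset S^{2q}$ generates $H_i$.

**Lemma 5.1.** *Suppose that $S$ has displacement $L'\ge\epsilon$ on the product of an $H$-invariant set of factors. Then there are a base index $i$ in this set and $a\in H_i\cap S^{4q}$ with $\tau_i(a)\ge L'$.*

*Proof.* Suppose that each base factor $X_i$ in the set has a point $x_i$ moved less than $L'$ by $T_i(1)$. By (5.1), the point with coordinates $u_jx_i$ is then moved less than $L'$ by $S$, which is impossible. So some $T_i(1)$ has displacement at least $L'$ on $X_i$. Theorem 3.3(1) gives $a\in T_i(1)^2$ with $\tau_i(a)\ge2(L'-K_0\delta)\ge L'$. ∎

**Proposition 5.2 (Affine model).** *Let the action be $(R,N)$-acylindrical, let $S$ be admissible, and let $m\ge4q(\rho+2)$ be an integer. Suppose that $\operatorname{sch}(S)>2n_0m$. Then one can assign to each $g\in S^m$ a signed permutation matrix $\sigma_g$ and a vector $v_g\in\mathbb R^D$ so that the following hold.*

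1. *The permutation underlying $\sigma_g$ is that of $g$. Also $\sigma_1=I$ and $v_1=0$.*
2. *If $g,h,gh\in S^m$, then $\sigma_{gh}=\sigma_g\sigma_h$ and $\|v_{gh}-v_g-\sigma_gv_h\|\le3\theta$.*
3. *For every matrix $\sigma$, vector $v$ and integer $r\ge1$, at most $r^DN$ elements $g\in S^m$ satisfy $\sigma_g=\sigma$ and $\|v_g-v\|\le20r\theta$.*

*Proof.* Since $T_i(m)\subset S^{2m}$, Proposition 4.1 applies to $T_i(m)$ for each base index $i$. It gives a geodesic $c_i:[-A_i,A_i]\to X_i$. For $j$ in the orbit of $i$, put $A_j=A_i$ and $c_j=u_jc_i$. The product of these geodesics is an isometric embedding
$$c:B=\prod_j[-A_j,A_j]\to\mathbb X.$$

For $g\in S^m$, define $\phi_g(z)=\sigma_gz+v_g$ as follows. Its coordinate with index $g(j)$ is $sz_j+e$, where $s$ and $e$ are the sign and shift assigned to $g_{(j)}$. Then (1) holds, $\sigma_gB=B$, and $v_g\in\frac1{100}B$. Since $gu_j=u_{g(j)}g_{(j)}$, we have
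$$d\big(gc(z),c(\phi_gz)\big)\le\theta\qquad\text{for }z\in\tfrac12B.\tag{5.2}$$

**Item (2).** If $z\in\frac14B$, then $\phi_hz\in\frac12B$. Three applications of (5.2) give $\|\phi_{gh}z-\phi_g\phi_hz\|\le3\theta$. Taking $z=0$ proves the inequality in (2). It follows that $\|(\sigma_{gh}-\sigma_g\sigma_h)z\|\le6\theta$ on $\frac14B$.

The two matrices have the same underlying permutation, and their signs are positive on the coordinates with $A_j=0$. A sign discrepancy on any other coordinate would give $A_j/2\le6\theta$, whereas $A_j\ge500\theta$. So the matrices are equal.

**Item (3).** We first find $z,z'\in\frac12B$ at distance at least $R$. This is trivial if $R=0$. Otherwise, Lemma 5.1 gives $a\in S^{4q}$ with $\tau_i(a)\ge L(S)$. The element $a^{\lceil\rho\rceil+1}\in S^m$ moves every point by at least $R+L(S)\ge R+\theta$. By (5.2), it moves $c(0)$ by at most $\theta+\max_jA_j/100$. Hence $\max_jA_j\ge100R$, and the points $z,z'$ exist.

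Suppose that $g$ and $g_0$ both satisfy the conditions in (3) with $r=1$. By (5.2),
$$g_0^{-1}g\in\operatorname{Set}_{42\theta}\{c(z),c(z')\}.$$
This set has at most $N$ elements, because $42\theta\le\epsilon$. For general $r$, cover the cube of radius $20r\theta$ by $r^D$ cubes of radius $20\theta$. ∎

## 6. Applications and Examples

We use the following observation several times.

**Remark 6.1.** Consider a tree whose edges all have the same length $L>\epsilon$, and an automorphism $g$ that inverts no edge. If $d(x,gx)\le\epsilon$, then $g$ fixes every vertex nearest to $x$. Indeed, $g$ is elliptic, its fixed set is a subcomplex, and $d(x,gx)=2d(x,\operatorname{Fix}g)$.

### 6.1. Acylindrical and proper actions

*Proof of Corollary D.* The lower bound is immediate. Let $g\in S^n$ have unbounded orbits, and put $T=\{g^j:|j|\le N\}$. If $L(T)<\epsilon$, then for some $x$ we have $T\subset\operatorname{Set}_\epsilon\{x,g^px\}$ for all $p$. This is impossible, since $|T|>N$ and $d(x,g^px)$ is unbounded. Thus $L(S^{nN})\ge\epsilon$, and Theorem A(2) applies to $S^{nN}$. ∎

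Recall that an action is *uniformly proper* if $\sup_x|\operatorname{Set}_r\{x\}|<\infty$ for every $r$. In [BaF], the actions of colorable HHGs on products are listed as proper, and hence acylindrical of ambiguous uniformity. The next proposition shows that they are uniformly proper. A related transfer of displacement, using shadowing, appears in [WY, Section 3], and translation lengths in injective spaces are studied in [AHPZ]. The function in our proof is modeled on the extremal norms of Rota and Strang.

**Proposition 6.2.** *Let $\Gamma$ be a finitely generated group acting properly and coboundedly on an injective metric space $Y$. Then every isometric action of $\Gamma$ on a metric space $Z$ whose orbit maps are quasi-isometric embeddings is uniformly proper.*

*Proof.* Let $\Delta(Y)$ be the set of functions $f:Y\to\mathbb R$ with $f(w)+f(w')\ge d(w,w')$ for all $w,w'$. By [L, Propositions 3.1 and 3.7], there is an $\operatorname{Isom}Y$-equivariant map $\pi$ from $\Delta(Y)$ to the injective hull of $Y$ that is $1$-Lipschitz for the supremum distance. Here the hull is $Y$ itself.

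Fix $y\in Y$, $o\in Z$ and $\lambda>0$ with $d(y,gy)\le\lambda d(o,go)+\lambda$ for all $g\in\Gamma$. Given $z\in Z$ and $r>0$, let $T=\operatorname{Set}_r\{z\}$, and let $|g|$ denote word length on $\langle T\rangle$. Since $d(o,go)\le r|g|+2d(o,z)$, the function
$$f(w)=\sup_{g\in\langle T\rangle}\big(d(w,gy)-\lambda r|g|\big)$$
is finite. It lies in $\Delta(Y)$, because $f\ge d(\cdot,y)$.

Reindexing the supremum gives $\|f\circ s^{-1}-f\|\le\lambda r$ for $s\in T$. Therefore $T\subset\operatorname{Set}_{\lambda r}\{\pi(f)\}$. The action on $Y$ is proper and cobounded, so the size of this set is bounded independently of $z$. ∎

*Proof of Corollary E.* In case (1) the action is $(0,N)$-acylindrical for some $N$. So every $S$ is admissible, and Theorem A(2) applies.

Every HHG acts properly and coboundedly on an injective space [HHP]. A colorable HHG also acts on some $\mathbb X$ with quasi-isometrically embedded orbits, by [HP, Theorem 3.1], after inducing from a finite index subgroup if necessary. Proposition 6.2 thus reduces (2) to (1).

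In case (3), give all edges length $2\epsilon$. The action is $(0,N)$-acylindrical by Remark 6.1. If $\langle S\rangle$ is not virtually abelian, then it has a general type factor by Theorem A. The set $S$ fixes no vertex of that factor, so its displacement there is at least $\epsilon$. Theorem B gives the stated bound. ∎

### 6.2. Groups without short free bases

Our examples resemble solvable groups on a large ball, in the spirit of [BrF, Proposition 12.2].

**Lemma 6.3.** *Let $S=\{1,a^{\pm1},t^{\pm1}\}$ and $a_j=t^jat^{-j}$. If $\langle a_0,\dots,a_n\rangle$ is solvable, then $\operatorname{fr}(S)>n/4$.*

*Proof.* Let $g,h\in S^m$ with $4m\le n$. The commutators $[g,h]$ and $[g,h^{-1}]$ are words of length at most $4m$ with $t$-exponent zero. So they lie in the solvable group $\langle a_j:|j|\le2m\rangle$. If $g,h$ were a free basis, these commutators would generate a nonabelian free group. ∎

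*Proof of Theorem C(1).* Let $V=\langle a_0,\dots,a_n\rangle$ be a solvable group in which the shift $a_j\mapsto a_{j+1}$ defines an isomorphism between proper subgroups
$$V^-=\langle a_0,\dots,a_{n-1}\rangle,\qquad V^+=\langle a_1,\dots,a_n\rangle.$$
The corresponding HNN extension, with stable letter $t$, is generated by $S=\{1,a_0^{\pm1},t^{\pm1}\}$. Its action on the Bass–Serre tree is of general type. Give the edges length $L$. Then $L(S)=L$, and $\operatorname{fr}(S)>n/4$ by Lemma 6.3. We make two choices of $V$.

**Dependence on $N$.** Take $V=(\mathbb Z/2)^{n+1}$. By Remark 6.1, the action is $(0,2^{n+1})$-acylindrical.

**Dependence on $R$.** Put $W_0=\langle a_0\rangle\cong\mathbb Z$ and $W_j=\mathbb Z[W_{j-1}]\rtimes W_{j-1}$, where $a_j$ is the basis vector at the identity. Take $V=W_n$, a torsion-free solvable group. For $Q\le W_{j-1}$ we have $\langle Q,a_j\rangle=\mathbb Z[Q]\rtimes Q$. By induction, the shift is therefore an isomorphism $V^-\to V^+$.

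The subgroup $V^-=W_{n-1}$ is malnormal in $V$. This is because an element of infinite order fixes no nonzero vector of $\mathbb Z[W_{n-1}]$.

Define the *level* of $1\ne g\in V$ to be the least $j$ such that $g$ survives the retraction $V\to W_j$ killing $a_{j+1},\dots,a_n$. The level lies in $\{0,\dots,n\}$ and is invariant under conjugation in $V$. The shift increases it by one.

A nontrivial element $g$ of the HNN extension thus has a level at each vertex that it fixes. Across a fixed edge the level changes by one, and the lower end is the one at which the edge group is attached as $V^-$. By malnormality, the level has no interior local minimum along a geodesic fixed by $g$. Such a geodesic therefore has at most $2n$ edges. By Remark 6.1, the action is $((2n+2)L,1)$-acylindrical.

To conclude, use the first example with $n=\lfloor\log N\rfloor-1$ or the second with $n=\lfloor R/(2L)\rfloor-1$, whichever gives the larger $n$. If neither value is positive, then $\log2N+R/L$ is bounded by an absolute constant, and $F_2$ acting on its Cayley tree suffices. ∎

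*Proof of Theorem C(2).* We use a classical device for wreath products. Let $n=D-1$ and $h=\lfloor n/2\rfloor$. Let $Y$ be the Cayley tree of $F_2=\langle x,y\rangle$, with edges of length $2\epsilon$. The group $F_2^{\,n}\rtimes\langle t\rangle$ acts on $Y^n\times\mathbb R$, where $t$ permutes the trees cyclically and translates $\mathbb R$ by $2\epsilon$. Every nontrivial element moves every point by at least $2\epsilon$, so the action is $(0,1)$-acylindrical.

Let $a\in F_2^{\,n}$ have entry $x$ in position $0$, entry $y$ in position $h$, and trivial entries elsewhere. Put $S=\{1,a^{\pm1},t^{\pm1}\}$. The elements $a_j$ and $a_{j-h}$ have entries $x$ and $y$ in position $j$, so each copy of $Y$ is a general type factor for $\langle S\rangle$. Also, $a$ moves each point of $Y^n$ by at least $2\epsilon$.

Finally, $a_0,\dots,a_{h-1}$ have disjoint supports, so they commute. Lemma 6.3 gives $\operatorname{fr}(S)>(h-1)/4$. ∎

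## 7. Counting and the Tits Alternative

Throughout this section, the action is $(R,N)$-acylindrical. We proceed in three steps.

1. A free semigroup produces too many elements for the affine model. This proves Theorem B.
2. In general, an affine model on a sufficiently large ball forces amenability.
3. An amenable group with a non-elliptic action is virtually $\mathbb Z^k$. Together with step 2, this proves Theorem A.

### 7.1. The logarithmic bound

*Proof of Theorem B.* Lemma 5.1 gives a factor $X_i$ that is not lineal for $S$, and $a\in H_i\cap S^{4q}$ with $\tau_i(a)\ge\epsilon$. Since $T_i(1)$ generates $H_i$, some $s\in T_i(1)$ does not preserve the pair of endpoints of $a$. Put $b=sas^{-1}$. By Theorem 3.3(2), we may assume that $a,b\in S^{8q}$ freely generate a free semigroup.

**Case 1: $S$ preserves the factors.** Here $q=1$. Let
$$n=\lceil2\log N\rceil+1,\qquad m=\lceil16(2n+1)+4(\rho+2)\rceil,$$
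and suppose that $\operatorname{sch}(S)>2n_0m$. The matrices in Proposition 5.2 are diagonal, so $\sigma_{a^2}=\sigma_{b^2}=I$.

Let $w$ be a positive word of length $n$ in $a^2,b^2$, and let $g\in\{a^2,b^2\}$. Proposition 5.2(2) gives $\|v_w+v_{w^{-1}}\|\le3\theta$, and hence
$$\sigma_{wgw^{-1}}=I,\qquad\|v_{wgw^{-1}}-v_g\|\le9\theta.$$
By Proposition 5.2(3), the pair $(wa^2w^{-1},wb^2w^{-1})$ takes at most $N^2<2^n$ values.

So there are distinct such words $w,w'$ for which $w^{-1}w'$ commutes with both $a^2$ and $b^2$. It then commutes with $w$, which gives $ww'=w'w$. Distinct words of equal length do not commute in a free semigroup. This contradiction shows that $\operatorname{sch}(S)\le2n_0m\le C(\log2N+\rho)$.

**Case 2: the general case.** For an integer $n\ge1$, let $m=\lceil8qn+4q(\rho+2)\rceil$, and suppose that $\operatorname{sch}(S)>2n_0m$. For a positive word $w=g_1\cdots g_n$ in $a,b$, Proposition 5.2(2) gives
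$$\Big\|v_w-\sum_{j=1}^n\sigma_{g_1\cdots g_{j-1}}v_{g_j}\Big\|\le3n\theta.$$
The sum equals $Pv_a+Qv_b$, where $P$ and $Q$ are integer $D\times D$ matrices with entries in $[-n,n]$. Sorting the words by $(\sigma_w,P,Q)$ and applying Proposition 5.2(3), we get
$$2^n\le2^DD!\,(2n+1)^{2D^2}n^DN\le(2n+1)^{4D^2}N.$$
This fails for $n=\lceil C'(\log2N+D^2\log2D)\rceil$, where $C'$ is a large absolute constant. For this $n$ we conclude that $\operatorname{sch}(S)\le2n_0m$, which is the required bound. ∎

### 7.2. Amenability from one ball

Counting commutators in lineal factors is also a step in [WY]. We combine such a count with Milnor's argument on chains of conjugates and with Theorem 3.4.

**Proposition 7.1.** *For every $\eta>0$ there is $C(D,\eta)$ such that, if $S$ is admissible and $\operatorname{sch}(S)>C(D,\eta)(N^\eta+\rho)$, then $\langle S\rangle$ is amenable.*

*Proof.* Put $M=2^DD!$ and $p=2D+\lceil2/\eta\rceil$. Enlarge $r_0(p)\ge2$ so that $2^r>r^p$ for all $r\ge r_0(p)$. Let
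$$r=\big\lceil\max\{N^{\eta/2},r_0(p)\}\big\rceil,\qquad m=\big\lceil2Mr(2r+4)+4D(\rho+2)\big\rceil.$$
Choose $C(D,\eta)$ so that $2n_0m\le C(D,\eta)(N^\eta+\rho)$ for all $N$ and $\rho$. Then Proposition 5.2 applies. All products to which we apply it below lie in $S^m$.

**Claim 1.** The symmetric set $U=\{g\in S^{2M}:\sigma_g=I\}$ generates a finite index subgroup of $\langle S\rangle$.

The group $\Sigma=\langle\sigma_s:s\in S\rangle$ has order at most $M$. So each $\sigma\in\Sigma$ is the matrix of some $y_\sigma\in S^{M-1}$. For $s\in S$ we have $y_{\sigma_s\sigma}^{-1}\,s\,y_\sigma\in U$. The finite union of cosets $\bigcup_\sigma y_\sigma\langle U\rangle$ is therefore invariant under left multiplication by $S$, and so it equals $\langle S\rangle$.

For $0\le j\le r$, put
$$E_j=\{w[g,h]w^{-1}:g,h\in U,\ w\in U^j\}.$$
These are nested symmetric sets containing $1$.

**Claim 2.** $|(E_r)^r|\le r^p$.

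An element $e\in E_r$ is a product of six elements with matrix $I$, and these form three inverse pairs. Proposition 5.2(2) contributes an error of $3\theta$ for each of the five multiplications and each of the three pairs. Thus $\|v_e\|\le24\theta$. Every $g\in(E_r)^r$ consequently has $\sigma_g=I$ and $\|v_g\|\le27r\theta$. Proposition 5.2(3) gives $|(E_r)^r|\le(2r)^DN\le r^p$.

By Claim 2 and Theorem 3.4, $\langle E_r\rangle$ is virtually nilpotent.

Suppose that we could choose $e_j\in E_j\setminus\langle E_{j-1}\rangle$ for every $1\le j\le r$. The $2^r$ products $e_1^{\alpha_1}\cdots e_r^{\alpha_r}$ with $\alpha_j\in\{0,1\}$ would be distinct, as one sees from the last index at which two exponent sequences differ. This contradicts Claim 2.

Hence $\langle E_{j-1}\rangle=\langle E_j\rangle$ for some $j$. Conjugation by $U$ sends $E_{j-1}$ into $E_j$, so this subgroup is normal in $\langle U\rangle$. It is virtually nilpotent, and the quotient is abelian. Thus $\langle U\rangle$ is amenable, and so is $\langle S\rangle$ by Claim 1. ∎

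### 7.3. Amenable groups

**Lemma 7.2.** *If the action of $\Gamma$ is not elliptic, then $L(S)\ge\epsilon$ for some $S\subset\Gamma$.*

*Proof.* Suppose not. Since $\Gamma$ is infinite, we may choose $T\subset\Gamma$ with $|T|>N$. The set $F=\{x:T\subset\operatorname{Set}_\epsilon\{x\}\}$ is nonempty and has diameter at most $R$. For each $g\in\Gamma$ we have $L(T\cup\{g^{\pm1}\})<\epsilon$, so $g$ moves some point of $F$ by at most $\epsilon$. It follows that $g$ moves every point of $F$ by at most $2R+\epsilon$. The action is therefore elliptic, a contradiction. ∎

As in [BaF, Section 7], we finish by mapping to $\mathbb R^D$ with Busemann homomorphisms.

**Proposition 7.3.** *If $\Gamma$ is amenable and its action is not elliptic, then $\Gamma$ is virtually $\mathbb Z^k$ with $1\le k\le D$.*

*Proof.* No factor is of general type. After passing to a finite index subgroup, we may assume that $\Gamma$ preserves the factors, and that it fixes a boundary point in every factor on which it has a loxodromic element. Let $\beta_i$ be the Busemann homomorphism for such a factor, and put $\beta_i=0$ for the other factors. This defines a homomorphism $\beta:\Gamma\to\mathbb R^D$ with $|\beta_i|=\tau_i$ for all $i$.

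Lemmas 7.2 and 5.1 show that $\beta\ne0$. Choose $h\in\Gamma$ with $\|\beta(h)\|\ge R$.

Let $P=\{g:\|\beta(g)\|\le\delta\}$, and let $T\subset P$ be finite and symmetric, containing $1$. Then $T'=T\cup h^{-1}Th$ also lies in $P$, so $\tau_i\le2\delta$ on $(T')^2$. Applying Theorem 3.3(1) in each factor gives $L(T')\le(K_0+1)\delta<\epsilon$.

Take $x$ moved at most $\epsilon$ by $T'$. Then $T\subset\operatorname{Set}_\epsilon\{x,hx\}$ and $d(x,hx)\ge R$, so $|T|\le N$. Hence $|P|\le N$.

Thus $\beta$ has finite kernel and nonzero discrete image. So $\Gamma$ is finite-by-$\mathbb Z^k$ with $1\le k\le D$, and such a group is virtually $\mathbb Z^k$. ∎

*Proof of Theorem A.* (1) Suppose that $\Gamma$ contains no Schottky pair, and take $S$ as in Lemma 7.2. Every finite symmetric set containing $S$ is admissible, so it generates an amenable group by Proposition 7.1. Hence $\Gamma$ is amenable, and Proposition 7.3 applies.

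(2) If the bound fails, then $\langle S\rangle$ is amenable by Proposition 7.1. If its action is not elliptic, Proposition 7.3 applies. If its action is elliptic, Lemma 5.1 shows that $L(T)<\epsilon$ for every $T\subset\langle S\rangle$. Admissibility then forces $R=0$. So every such $T$ has at most $N$ elements, and $\langle S\rangle$ is finite. ∎

## References

[AHPZ] C. Abbott, M. Hagen, H. Petyt, A. Zalloum, *Uniform undistortion from barycentres, and applications to hierarchically hyperbolic groups*, arXiv:2305.09742.

[ANS] C. Abbott, T. Ng, D. Spriano, *Hierarchically hyperbolic groups and uniform exponential growth*, with an appendix by R. Gupta and H. Petyt, arXiv:1909.00439.

[BaF] S. H. Balasubramanya, T. Fernós, *Acylindricity in higher rank, Part I: Fundamentals*, arXiv:2512.21936.

[BrF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, Ann. Inst. Fourier 71 (2021).

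[BG] E. Breuillard, T. Gelander, *Uniform independence in linear groups*, Invent. Math. 173 (2008).

[CCMT] P.-E. Caprace, Y. Cornulier, N. Monod, R. Tessera, *Amenable hyperbolic groups*, J. Eur. Math. Soc. 17 (2015).

[CS] F. Cerocchi, A. Sambusetti, *Local topological rigidity of non-geometric 3-manifolds*, arXiv:1705.06213.

[CW] J. Cui, R. Wan, *Tits Alternative in groups with proper product actions on proper Gromov-hyperbolic spaces*, arXiv:2604.04007.

[F] K. Fujiwara, *Subgroups generated by two pseudo-Anosov elements in a mapping class group. I. Uniform exponential growth*, Adv. Stud. Pure Math. 52 (2008).

[HHP] T. Haettel, N. Hoda, H. Petyt, *Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity*, Geom. Topol. 27 (2023).

[HP] M. Hagen, H. Petyt, *Projection complexes and quasimedian maps*, Algebr. Geom. Topol. 22 (2022).

[K] M. Koubi, *Croissance uniforme dans les groupes hyperboliques*, Ann. Inst. Fourier 48 (1998).

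[L] U. Lang, *Injective hulls of certain discrete metric spaces and groups*, J. Topol. Anal. 5 (2013).

[M] J. Mangahas, *Uniform uniform exponential growth of subgroups of the mapping class group*, Geom. Funct. Anal. 19 (2010).

[SS] R. Sauer, E. Schesler, *An acylindrically hyperbolic group of non-uniform exponential growth*, arXiv:2606.15945.

[ST] Y. Shalom, T. Tao, *A finitary version of Gromov's polynomial growth theorem*, Geom. Funct. Anal. 20 (2010).

[WY] R. Wan, W. Yang, *Uniform exponential growth for groups with proper product actions on hyperbolic spaces*, arXiv:2307.08400.

[Z] A. Zalloum, *Effective flipping, skewering and rank rigidity for cubulated groups with factor systems*, arXiv:2305.16298.
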